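\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PO}{\mathrm{P}_\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\rank}{rank}

\title[Least-squares matrix completion]{Least-squares matrix completion is well posed and is solved by alternating least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of fitting a rank-$r$ matrix to randomly sampled entries of an arbitrary $m\times n$ matrix $A$ by least squares, with no penalty and no further constraint. Suppose that $A$ has a gap between its singular values $\sigma_r$ and $\sigma_{r+1}$ and has no dominant entries. We prove that a sample of size of order $(m+n)\log(m+n)$ suffices for the global minimizer to exist and be unique. Its condition number is $p^{-1/2}\sigma_r/(\sigma_r-\sigma_{r+1})$ up to a small relative error, where $p$ is the sampling rate. Global optimality has a certificate that can be checked in polynomial time.

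We also prove that unmodified alternating least squares converges linearly to this minimizer, without resampling, clipping or regularization. From a spectral starting point this holds at the same sample size. From a random starting point it holds with $(m+n)^{1+o(1)}$ entries.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Matrix completion} is the task of predicting the entries of a matrix $A\in\R^{m\times n}$ from those in a subset $\Omega$ of positions. In a recommender system, $A$ holds the ratings of $m$ users for $n$ items, and $\Omega$ is the set of ratings actually given. Let $\PO$ set the entries outside $\Omega$ to zero. The basic predictor is the solution of
\begin{equation}\tag{R}\label{R}
\argmin_{X\in\R^{m\times n},\ \rank X\le r}\ \|\PO(A-X)\|_F^2 .
\end{equation}
The basic algorithm is \emph{alternating least squares} (ALS): write $X=UV^T$ and minimize over $U$ and $V$ in turn.

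Breiding and Vannieuwenhoven \cite{BV} asked how strongly the predictions react to errors in the known ratings. They assumed that \eqref{R} is well posed and gave a numerical procedure for its condition number $\kappa_{\mathrm{recovery}}$. For a fully observed matrix with singular values $\sigma_1\ge\sigma_2\ge\cdots$ they found the formula
\[
\kappa_{\mathrm{approximation}}=\frac{\sigma_r}{\sigma_r-\sigma_{r+1}}.
\]
Three questions remain when most entries are missing and $A$ is not exactly of rank $r$. Does \eqref{R} have a unique solution? How large is its condition number? Is this solution the matrix that ALS returns?

These questions are not settled by compactness or by restricted isometry. Even for data of exact rank $r$, there are unbounded families of rank-$r$ matrices that fit the observations with a small relative error; see Example~\ref{ex}. The literature usually removes such matrices by changing the problem or the algorithm.

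\subsection*{Contributions}
We answer the three questions for the unchanged problem and algorithm. Each entry is observed independently with probability $p$. The matrix $A$ may have full rank, and no noise model is assumed.

Our first contribution, Theorem~\ref{thm1}, shows that \eqref{R} is well posed with high probability, and that
\begin{equation}\tag{C}\label{C}
\kappa_{\mathrm{recovery}}=\frac{1+o(1)}{\sqrt p}\cdot\frac{\sigma_r}{\sigma_r-\sigma_{r+1}} .
\end{equation}
Thus the missing entries multiply the condition number by $p^{-1/2}$ and have no other effect to leading order. When the relative gap and the relative size of the largest entry are fixed, order $(m+n)\log(m+n)$ observations suffice. For square matrices this order is optimal, because with fewer observations some row is empty.

Our second contribution, Theorem~\ref{thm2}, shows that ALS converges to this global minimizer, also from a random starting point. Independent runs of ALS therefore return the same predictions with high probability, and their sensitivity is given by \eqref{C}.

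Both results use Theorem~\ref{thm3}, a deterministic Eckart--Young theorem for incomplete matrices. It identifies a critical point as the global minimizer from the spectral norm of its residual.

\subsection*{Outline}
Section~\ref{sec:prior} discusses earlier work, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:sampling} shows that every low-rank matrix is sampled well once a few rows and columns are deleted. Section~\ref{sec:global} uses this to prove Theorem~\ref{thm3}. Section~\ref{sec:local} analyzes ALS near the solution and proves Theorem~\ref{thm1}. Section~\ref{sec:random} treats random starting points.

\section{Comparison to prior results}\label{sec:prior}

We know of no earlier proof that \eqref{R} has a unique global minimizer for sparsely sampled data with errors comparable to the entries. Nor do we know of a convergence proof for unmodified ALS in matrix completion of general rank from a random start. The closest results are the following.

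\subsection{The condition number of Breiding and Vannieuwenhoven}
The paper \cite{BV} expresses $\kappa_{\mathrm{recovery}}$ through the Riemannian Hessian, and we use this description. The well-posedness results in \cite{BGMV} are algebraic and concern generic instances. They give no bound like \eqref{C}. Gillis and Glineur \cite{GG} showed that the infimum in \eqref{R} need not be attained and that the problem is NP-hard already for $r=1$. Further ill-posed instances appear in \cite{TTV}.

\subsection{Constrained and penalized estimators}
Negahban and Wainwright \cite{NW} bound the entries of the candidate matrices. Keshavan, Montanari and Oh \cite{KMO}, Sun and Luo \cite{SL}, and Ge, Lee and Ma \cite{GLM} penalize large rows of the factors. Chen and Li \cite{CL} extend the penalized theory to data that are not of low rank. For exactly low-rank data, Hariri \cite{Har} and Yan et al.\ \cite{Yan} recently obtained the optimal sample size for nuclear norm minimization. Their dependence on the rank is much better than ours, but these results concern estimators other than \eqref{R}.

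\subsection{Alternating minimization after Jain, Netrapalli and Sanghavi}
The guarantees in \cite{JNS} and in Hardt's work \cite{Hardt} use a spectral start and fresh observations in every step. Sun and Luo \cite{SL} avoid resampling through their penalty. Li, Liang and Risteski \cite{LLR} avoid it by clipping the iterates. Gamarnik and Misra \cite{GM} analyze the unmodified method for positive rank-one matrices and a positive start. Lee and St\"oger \cite{LS} treat a random start for rank one and Gaussian measurements.

\subsection{The leave-one-out analysis of Ma, Wang, Chi and Chen}
The paper \cite{MWCC} shows that gradient descent from a spectral start keeps its iterates incoherent without a penalty. Kim and Chung \cite{KC} and Ma and Fattahi \cite{MF} treat gradient descent from small random starts for symmetric low-rank models. We borrow the leave-one-out method from this line of work. By itself it controls one trajectory, and does not compare the limit with distant matrices of rank $r$.

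We also borrow the row reweighting of Cohen et al.\ \cite{CLMMPS} and the use of the spectral gap of the sampling pattern, as in Bhojanapalli and Jain \cite{BJ}.

\section{Statement of the main results}\label{sec:main}

Let $1\le r<\min\{m,n\}$ and $N=m+n$. Fix $A\in\R^{m\times n}$ with $\sigma_r>\sigma_{r+1}$, and let $A_r$ be its best rank-$r$ approximation. Each position belongs to $\Omega$ independently with probability $p$. Put
\[
\mu=\frac{N\max_{i,j}|A_{ij}|}{\sigma_r},\qquad
\gamma=1-\frac{\sigma_{r+1}}{\sigma_r},\qquad d=pN,\qquad D=\frac{d}{\log N}.
\]
We always have $\mu\ge2\sqrt r$. The letters $C$ and $c$ denote positive absolute constants, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_2$ is the spectral norm.

\subsection{Well-posedness and sensitivity}
Suppose that the solution $Y$ of \eqref{R} is unique and depends smoothly on $\PO A$. As in \cite{BV}, $\kappa_{\mathrm{recovery}}$ is the norm of the derivative of $\PO A\mapsto Y$, with the Frobenius norm on both sides.

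\begin{theorem}\label{thm1}
There is an absolute constant $C_0$ with the following property. If
\begin{equation}\label{sample}
d\ge(\mu/\gamma)^{C_0}\log N,
\end{equation}
then with probability at least $1-N^{-5}$ problem \eqref{R} has a unique solution $Y$. It has rank $r$, it depends smoothly on the data near $\PO A$, and
\[
\|Y-A_r\|_F\le D^{-1/8}\sigma_r,\qquad
\bigl|\gamma\sqrt p\,\kappa_{\mathrm{recovery}}-1\bigr|\le D^{-1/8}.
\]
Moreover, every $X$ of rank at most $r$ satisfies
\[
\|\PO(A-X)\|_F^2\ge\|\PO(A-Y)\|_F^2+\tfrac{\gamma}{4}\|\PO(X-Y)\|_F^2 .
\]
\end{theorem}

If $A$ has rank $r$, then $Y=A$. If $A$ is a low-rank matrix plus noise independent of $\Omega$, the theorem applies conditionally on the noise. For i.i.d.\ Gaussian noise, $Y$ is the maximum likelihood estimator.

\subsection{Alternating least squares}
Starting from $V_0\in\R^{n\times r}$, ALS replaces one factor at a time by a minimizer of $\|\PO(A-UV^T)\|_F$, beginning with $U$. Let $X_0,X_1,\ldots$ be the products $UV^T$ after the successive replacements.

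\begin{theorem}\label{thm2}
Assume \eqref{sample} and put $q=\sigma_{r+1}/\sigma_r+D^{-1/7}\le1-\gamma/2$. In each of the following cases, with the stated probability, all least-squares subproblems have unique solutions and
\[
\|X_t-Y\|_F\le D\,q^{\,t-T}\sigma_r\qquad\text{for all }t\ge T .
\]
\begin{enumerate}
\item[(a)] The columns of $V_0$ are the top $r$ right singular vectors of $\PO A$. Here $T=0$, and the probability is at least $1-N^{-5}$.
\item[(b)] The matrix $V_0$ is standard Gaussian and independent of $\Omega$, and
\begin{equation}\label{sample2}
\log d\ge C_0\sqrt{\log N\cdot\log(\mu\log N)} .
\end{equation}
Here $T=\lceil\log N/\log d\rceil$, and the probability is at least $1-D^{-c}$.
\end{enumerate}
\end{theorem}

When $\mu/\gamma=N^{o(1)}$, both \eqref{sample} and \eqref{sample2} can be met with $d=N^{o(1)}$.

\subsection{A certificate of global optimality}
Now let $\Omega$ be any set of positions and let $p\in(0,1]$. Let $\Xi$ have entries $\xi_{ij}=p^{-1}\mathbf 1_{(i,j)\in\Omega}-1$, and write
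\[
\|Z\|_\Omega^2=p^{-1}\|\PO Z\|_F^2=\|Z\|_F^2+\sum_{i,j}\xi_{ij}Z_{ij}^2 .
\]
A \emph{line} is a row or a column, and we use $\|\cdot\|_\Omega$ for single lines too. Let $Y=U\Sigma V^T$ be a compact SVD of a rank-$r$ matrix, and let $u_i,v_j$ be the rows of $U,V$. Put $R=p^{-1}\PO(A-Y)$. Then $Y$ is a critical point of \eqref{R} if and only if $U^TR=0$ and $RV=0$.

\begin{theorem}\label{thm3}
There is an absolute constant $C_1$ with the following property. Let $\nu\ge2$, $0<\gamma\le1$ and $0<\varepsilon\le(\gamma/\nu)^{C_1}$. Let $Y$ be a critical point, with the data scaled so that $\sigma_r(Y)=1$. Assume that
\begin{enumerate}
\item[(H1)] $\|\Xi\|_2\le\varepsilon N$;
\item[(H2)] the lines of $Y$ have Euclidean norm at most $\nu/\sqrt N$, and the lines of $A$ have $\Omega$-norm at most $\nu/\sqrt N$;
\item[(H3)] $\|\sum_j\xi_{ij}v_j^Tv_j\|_2\le\varepsilon$ for all $i$, and $\|\sum_i\xi_{ij}u_i^Tu_i\|_2\le\varepsilon$ for all $j$;
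\item[(H4)] $\|R\|_2\le1-\gamma$.
\end{enumerate}
Then $Y$ is the unique solution of \eqref{R}, and
\begin{equation}\label{growth}
\|A-X\|_\Omega^2\ge\|A-Y\|_\Omega^2+\tfrac\gamma2\|X-Y\|_\Omega^2\qquad\text{whenever }\rank X\le r.
\end{equation}
The solution depends smoothly on nearby data, and
\[
\bigl|(1-\|R\|_2)\sqrt p\,\kappa_{\mathrm{recovery}}-1\bigr|\le8\nu^2\varepsilon/\gamma .
\]
\end{theorem}

All four hypotheses can be checked by linear algebra. The threshold $1$ in (H4) is sharp: the proof shows that under (H1)--(H3), a critical point with $\|R\|_2>1+2\nu^2\varepsilon$ is not even a local minimizer.

\begin{remark}
The constants $C_0$ and $C_1$ are large and have not been optimized. Through $\mu$, the sample size depends polynomially on $r$, on $\sigma_1/\sigma_r$ and on the aspect ratio. We do not treat a constant oversampling rate, and we do not know whether \eqref{sample2} can be dropped.
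\end{remark}

\section{Sampling an arbitrary low-rank matrix}\label{sec:sampling}

For vectors $a_i,b_j$ in a Euclidean space, summing over coordinates gives
\begin{equation}\label{mix}
\Bigl|\sum_{i,j}\xi_{ij}\langle a_i,b_j\rangle\Bigr|\le\|\Xi\|_2\Bigl(\sum_i|a_i|^2\Bigr)^{1/2}\Bigl(\sum_j|b_j|^2\Bigr)^{1/2}.
\end{equation}
Let $F$ and $H$ have rows $f_i$ and $h_j$. With $a_i=f_i\otimes f_i$ and $b_j=h_j\otimes h_j$ we obtain
\begin{equation}\label{mix4}
\Bigl|\|FH^T\|_\Omega^2-\|FH^T\|_F^2\Bigr|\le\|\Xi\|_2\Bigl(\sum_i|f_i|^4\Bigr)^{1/2}\Bigl(\sum_j|h_j|^4\Bigr)^{1/2}.
\end{equation}
For a set $J$ of lines, let $Z^J$ be $Z$ with these lines set to zero. This operation does not increase the rank. The next lemma needs no incoherence assumption.

\begin{lemma}\label{delete}
Let $0<\eta\le\frac12$ and $\rank Z\le k$. There is a set $J$ of at most $2k\|\Xi\|_2/\eta$ lines such that $\|Z^J\|_F\le(1+\eta)\|Z\|_\Omega$.
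\end{lemma}

\begin{proof}
We may assume $\Xi\ne0$. Put $\alpha=\eta/\|\Xi\|_2$. We first construct row weights with the property used in \cite{CLMMPS}. Let $z_i$ be the rows of $Z$. For $\lambda>0$, the function
\[
\log\det\Bigl(\lambda I+\sum_ie^{s_i}z_i^Tz_i\Bigr)-\alpha\sum_is_i
\]
is coercive on $\{s\le0\}$, so it has a minimizer. Put $w_i=e^{s_i}$. By optimality, the numbers $w_iz_i(\lambda I+\sum_lw_lz_l^Tz_l)^{-1}z_i^T$ are at most $\alpha$, with equality when $w_i<1$. Their sum is at most $k$, so at most $k/\alpha$ weights differ from $1$. Letting $\lambda\to0$ along a subsequence, we get weights in $[0,1]$, at most $k/\alpha$ of them different from $1$, with
\[
w_iz_i^Tz_i\preceq\alpha\sum_lw_lz_l^Tz_l\qquad\text{for all }i.
\]
Hence every $x$ in the column space of $\operatorname{diag}(\sqrt w)Z$ satisfies $x_i^2\le\alpha|x|^2$.

Choose column weights $w'$ in the same way and put $Z'=\operatorname{diag}(\sqrt w)Z\operatorname{diag}(\sqrt{w'})$. In a compact SVD $Z'=U'\Sigma'V'^T$, all rows of $U'$ and $V'$ have squared norm at most $\alpha$. By Cauchy--Schwarz,
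\[
\sum_i|u_i'\Sigma'^{1/2}|^4\le\sum_i|u_i'|^2|u_i'\Sigma'|^2\le\alpha\|Z'\|_F^2,
\]
and likewise for $V'$. So \eqref{mix4} gives $(1-\eta)\|Z'\|_F^2\le\|Z'\|_\Omega^2\le\|Z\|_\Omega^2$. Let $J$ consist of the lines whose weight is not $1$. Then $\|Z^J\|_F\le\|Z'\|_F$, and $(1-\eta)^{-1/2}\le1+\eta$.
\end{proof}

\section{Global optimality and sensitivity of critical points}\label{sec:global}

Throughout this section we assume the hypotheses of Theorem~\ref{thm3}. We begin with the obstacle that the proof has to overcome.

\begin{example}\label{ex}
Let $p\le\frac13$, and let $ab^T$ be the last term in the SVD of $Y$, with $|a|=|b|=1$. Fix a row $i$. Let $\tilde b$ be $b$ with its $j$th entry set to zero whenever $(i,j)\in\Omega$. By (H3), $\tilde b\neq0$. The matrices
\[
X_s=Y-ab^T+(a+se_i)\tilde b^T,\qquad s\in\R,
\]
have rank at most $r$, form an unbounded set, and all agree on $\Omega$. Two applications of (H3) give $\|X_s-Y\|_\Omega\le(1+\varepsilon)\sqrt p$. So a perturbation of the exact data $\PO Y$ of relative size $O(\sqrt p)$ produces an ill-posed problem.
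\end{example}

In the example only one row misbehaves. We will show that in general the number of such lines is controlled by $\|X-Y\|_\Omega^2$.

\subsection{The tangent space}
Let $\mathrm T$ be the tangent space at $Y$ to the manifold of rank-$r$ matrices, and put $\varepsilon_1=2\nu^2\varepsilon$.

\begin{lemma}\label{tangent}
For $L\in\mathrm T$ we have $\bigl|\|L\|_\Omega^2-\|L\|_F^2\bigr|\le\varepsilon_1\|L\|_F^2$.
\end{lemma}

\begin{proof}
Write $L=FV^T+UH^T$ with $U^TF=0$, so that $\|L\|_F^2=\|F\|_F^2+\|H\|_F^2$. In $\sum\xi_{ij}L_{ij}^2$, the two square terms contribute at most $\varepsilon\|L\|_F^2$ by (H3). The rows of $U$ and $V$ have norm at most $\nu/\sqrt N$, by (H2) and $\sigma_r(Y)=1$. Hence \eqref{mix} bounds the cross term $2\sum\xi_{ij}\langle f_i\otimes u_i,v_j\otimes h_j\rangle$ by $2\varepsilon\nu^2\|F\|_F\|H\|_F$.
\end{proof}

\subsection{The number of exceptional lines}

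\begin{proposition}\label{adaptive}
Let $\eta=\gamma/40$. Let $\rank X\le r$, $Z=X-Y$ and $z=\|Z\|_\Omega$. There is a set $J$ of lines with
\[
\nu^2|J|/N\le\eta^2z^2\qquad\text{and}\qquad\|Z^J\|_F\le(1+\eta)z .
\]
In particular, $z=0$ implies $X=Y$.
\end{proposition}

\begin{proof}
Put $\tau^2=16\nu^2/(\eta^2N)$. Since $C_1$ is large, we may assume $4\nu^2\varepsilon/\eta\le\sqrt\varepsilon$ and $N\tau^2\sqrt\varepsilon\le\varepsilon^{1/4}$. By (H2) we have $r\le\|Y\|_F^2\le\nu^2$, and
\begin{equation}\label{linesY}
\|Y-Y^J\|_F^2\le\nu^2|J|/N\qquad\text{for every }J.
\end{equation}
Lemma~\ref{delete} gives a set $J_0$ with $|J_0|\le\sqrt\varepsilon N$ and $\|Z^{J_0}\|_F\le(1+\eta)z$. If $z\ge\varepsilon^{1/8}$, we take $J=J_0$. So assume $z<\varepsilon^{1/8}$. Then $\|X^{J_0}-Y\|_F\le3\varepsilon^{1/8}$.

\emph{Step 1: choice of a factorization.}
Put $P=U\Sigma$. For a factorization $X=(P+F)(V+H)^T$ define
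\[
h=\sum_i\min\{|f_i|^2,\tau^2\}+\sum_j\min\{|h_j|^2,\tau^2\},
\]
and let $h_*$ be the infimum of $h$ over all such factorizations. We claim that
\begin{equation}\label{refactor}
e:=\|X^J-Y\|_F\le\tfrac14\quad\Longrightarrow\quad h_*\le3e^2+\tau^2|J| .
\end{equation}
Indeed, $S=U^TX^JV$ has smallest singular value at least $\frac34$. Hence $X^J$ has rank $r$ and equals $P'V'^T$, where $P'=X^JV$ and $V'^T=S^{-1}U^TX^J$. We have $\|P'-P\|_F\le e$. Also
\[
V'^T-V^T=S^{-1}U^T(X^J-Y)(I-VV^T)
\]
has Frobenius norm at most $\frac43e$. Factorizations of $X^J$ with $r$ columns are unique up to $\mathrm{GL}_r$. So some factorization of $X$ agrees with $(P',V')$ outside $J$, which proves \eqref{refactor}.

With $J=J_0$ we get $h_*\le28\varepsilon^{1/4}$. Let $0<\iota\le\varepsilon^{1/4}$, and fix a factorization with $h\le h_*+\iota$.

\emph{Step 2: clipping.}
Let $J$ consist of the rows with $|f_i|>\tau$ and the columns with $|h_j|>\tau$. Then $\tau^2|J|\le h$. Let $S_1$ and $S_2$ be diagonal, with entries $\min\{1,\tau/|f_i|\}$ and $\min\{1,\tau/|h_j|\}$. Put $F'=S_1F$, $H'=S_2H$ and $Z'=S_1ZS_2$. Then $Z'=L+E$, where $L=F'V^T+PH'^T\in\mathrm T$ and
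\[
E=F'\bigl((S_2-I)V\bigr)^T+(S_1-I)PH'^T+F'H'^T .
\]
The factors $F'$, $H'$, $(S_2-I)V$ and $(S_1-I)P$ have Frobenius norm at most $\sqrt h$ and rows of norm at most $\tau$. Put $\beta=17\varepsilon^{1/8}$. By \eqref{mix4},
\[
\max\{\|E\|_F,\|E\|_\Omega\}\le3(h^2+\varepsilon N\tau^2h)^{1/2}\le\beta\sqrt h .
\]
Since $\|Z'\|_\Omega\le z$, Lemma~\ref{tangent} gives
\begin{equation}\label{Zprime}
\|Z'\|_F\le(1+\varepsilon_1)(z+\beta\sqrt h)+\beta\sqrt h\le(1+\varepsilon_1)z+3\beta\sqrt h .
\end{equation}

\emph{Step 3: every clipped line contributes to $\|Z'\|_F$.}
Row $i$ of $Z'$ equals $f_i'(S_2V+H')^T+(S_1P)_iH'^T$. The smallest singular value of $S_2V+H'$ is at least $1-2\sqrt h$. For $i\in J$ we have $|f'_i|=\tau$, so this row has norm at least $\tau(1-3\sqrt h)\ge\tau/2$. The same argument applies to columns, because $\sigma_r(P)=1$. Hence
\begin{equation}\label{Jsize}
\tau^2|J|\le8\|Z'\|_F^2 .
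\end{equation}
We have $\|Z^J\|_F\le\|Z'\|_F$. With \eqref{linesY} and \eqref{Jsize} this gives $\|X^J-Y\|_F^2\le2\|Z'\|_F^2$, which is less than $\frac1{16}$ by \eqref{Zprime}. So \eqref{refactor} yields $h_*\le14\|Z'\|_F^2$, and $\sqrt h\le4\|Z'\|_F+\sqrt\iota$. Inserting this into \eqref{Zprime} and rearranging, we obtain
\[
\|Z'\|_F\le(1+\eta/2)z+\sqrt\iota .
\]
If $z>0$, choose $\sqrt\iota\le\eta z/2$. Then $\|Z'\|_F\le(1+\eta)z$, and \eqref{Jsize} gives the bound on $|J|$. If $z=0$, then \eqref{Jsize} forces $J=\emptyset$ for small $\iota$. In that case $\|Z\|_F=\|Z'\|_F\le\sqrt\iota$, so $Z=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Let $X,Z,z,J$ be as in Proposition~\ref{adaptive}. Expanding the square gives
\[
\|A-X\|_\Omega^2-\|A-Y\|_\Omega^2=z^2-2\langle R,X^J-Y\rangle-2\langle R,X-X^J\rangle .
\]
If $R\ne0$, the Eckart--Young theorem shows that $Y$ is a best rank-$r$ approximation of $Y+R/\|R\|_2$. Comparing it with $X^J$ and using \eqref{linesY}, we get
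\[
2\langle R,X^J-Y\rangle\le\|R\|_2\|X^J-Y\|_F^2\le(1-\gamma)(1+2\eta)^2z^2 .
\]
This also holds if $R=0$.

By (H2) and (H3), the lines of $Y$ have $\Omega$-norm at most $2\nu/\sqrt N$. So the restrictions of $Y$ and $A-Y$ to the lines in $J$ have $\Omega$-norms at most $2\eta z$ and $3\eta z$. The matrix $X-X^J$ is supported on these lines and has $\Omega$-norm at most $z+2\eta z\le2z$. Hence $\langle R,X-X^J\rangle\le6\eta z^2$. Altogether
\[
\|A-X\|_\Omega^2-\|A-Y\|_\Omega^2\ge(\gamma-17\eta)z^2\ge\tfrac\gamma2z^2 .
\]
This is \eqref{growth}. The solution is unique because $z=0$ only for $X=Y$.

We turn to the condition number. Let $\mathrm P_{\mathrm T}$ be the orthogonal projection onto $\mathrm T$, and let $\cG=p^{-1}\mathrm P_{\mathrm T}\PO|_{\mathrm T}$. Lemma~\ref{tangent} says that $\|\cG-I\|_2\le\varepsilon_1$. The Riemannian Hessian of $\frac12\|A-\cdot\|_\Omega^2$ at $Y$ is $\cG-\cS$, where $\cS$ is the Weingarten map for the normal vector $R$. The nonzero eigenvalues of $\cS$ are $\pm\sigma_j(R)/\sigma_i(Y)$; see \cite[Section 5]{BV}. So the least eigenvalue of the Hessian is within $\varepsilon_1$ of $1-\|R\|_2$. This also proves the sharpness claim after the theorem.

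By the implicit function theorem, $Y$ extends to a smooth family of critical points for nearby data. After rescaling, these satisfy the hypotheses with $(2\nu,\gamma/2,2\varepsilon)$. With $C_1$ enlarged, the first part of the proof shows that they are the unique solutions. Differentiating the critical point equation gives $(\cG-\cS)\dot Y=p^{-1}\mathrm P_{\mathrm T}\PO\dot A$. Therefore
\[
\kappa_{\mathrm{recovery}}=p^{-1/2}\bigl\|(\cG-\cS)^{-1}\cG^{1/2}\bigr\|_2,
\]
and the stated estimate follows. \qed

\section{Alternating least squares near the solution}\label{sec:local}

We return to a random $\Omega$ and assume \eqref{sample}. Scale $A$ so that $\sigma_r=1$. Then $|A_{ij}|\le\mu/N$, the lines of $A$ have norm at most $\mu/\sqrt N$, and $1\le\|A\|_F\le\mu/2$. Set
\[
\Lambda=D^{1/1000},\qquad\rho=\Lambda^{10},\qquad\varepsilon=D^{-1/4},\qquad\omega=D^{-1/6}.
\]
Since $C_0$ is large, $\Lambda$ exceeds any fixed power of $\mu/\gamma\ge2$. We use this without further comment.

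Let $W=\Xi\circ A$ be the entrywise product, and let $B=A+W=p^{-1}\PO A$. Let $\cE$ be the event that each line has at most $2d$ observed entries and
\[
\|\Xi\|_2\le CN/\sqrt d,\qquad\|W\|_2\le C\mu/\sqrt d,\qquad\|B\|_F^2\ge1/(2p).
\]
It has probability at least $1-N^{-10}$. The line counts and the last inequality follow from Chernoff's bound. The spectral bounds follow from \cite[Corollary 3.12 and Remark 3.13]{BvH}: an $m\times n$ matrix with independent centered entries bounded by $b$, whose variances sum to at most $v$ along each line, has norm at most $C(\sqrt v+b\sqrt{\log N})$ with probability at least $1-N^{-11}$.

From now on we work on $\cE$. Then $\|B\|_2\le\mu$. The absolute values along any line of $\Xi$, $W$ and $B$ sum to at most $3N$, $3\mu$ and $4\mu$, respectively.

\subsection{A truncated iteration}
To treat both factors at once, index the $N$ lines by $1,\ldots,N$. A factor is a matrix $x\in\R^{N\times r}$ supported on one \emph{side}, meaning either the rows or the columns. We let $A,B,W,\Xi$ act on factors through their symmetric dilations, such as $\left[\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right]$. Singular values always refer to the $m\times n$ matrices. With $x_j$ the rows of $x$, write
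\[
|x|_\infty=\max_j|x_j|,\quad|x|_1=\sum_j|x_j|,\quad M(x)=x^Tx,\quad\Gamma_i(x)=\sum_j\xi_{ij}x_j^Tx_j .
\]
By the normal equations, an ALS step maps $x$ to the factor with rows $(Bx)_i(M+\Gamma_i)^{-1}$. The resulting product depends only on the column space of $x$. So we may multiply the new factor by $M$ and study the map
\[
\cF(x)_i=(Bx)_i-(Bx)_i(M+\Gamma_i)^{-1}\Gamma_i .
\]

We replace $\cF$ by a globally Lipschitz map. Let $\pi$ project each row onto the ball of radius $\rho/\sqrt N$. Let $\tilde M$ be the projection of $M(\pi x)$ onto $\{M\succeq\rho^{-2}I\}$, and let $\tilde\Gamma_i$ be the projection of $\Gamma_i(\pi x)$ onto $\{\|\Gamma\|_F\le\varepsilon\}$. For $g\in[d^{-1/2},1]$ define
\[
\Theta_g(x)=Bx/g+\cD_g(x),\qquad\cD_g(x)_i=-\pi\bigl((Bx)_i/g\bigr)(\tilde M+\tilde\Gamma_i)^{-1}\tilde\Gamma_i .
\]
The map $\Theta_g$ is odd and exchanges the two sides. Call $x$ \emph{$g$-regular} if
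\[
|x|_\infty,\ |Bx/g|_\infty\le\rho/\sqrt N,\qquad\sigma_r(x)\ge1/\rho,\qquad\max_i\|\Gamma_i(x)\|_F\le\varepsilon .
\]
For such $x$, the ALS step has a unique solution and $\Theta_g(x)=\cF(x)/g$.

For a line $v$, define $\Theta_g^v$ in the same way after setting line $v$ of $\Xi$, and hence of $W$, to zero. This map is independent of the observations in line $v$. The following estimates are proved in the appendix. We write $W_v$ and $A_v$ for row $v$ of the dilations.

\begin{lemma}\label{lip}
For all $x,x'$, with $\delta=x-x'$, we have
\begin{align}
|\cD_g(x)|_\infty&\le\omega/\sqrt N,\label{L1}\\
\|\cD_g(x)-\cD_g(x')\|_F&\le\omega\bigl(\|B\delta\|_F/g+\|\delta\|_F\bigr),\label{L2}\\
|\Theta_g(x)-\Theta_g(x')|_1&\le6\mu\sqrt d\,|\delta|_1,\label{L3}\\
\|\Theta_g(x)-\Theta_g^v(x)\|_F&\le2\bigl(|W_vx|+\|W\|_2|x|_\infty\bigr)/g+3\omega/\sqrt N,\label{L4}\\
|\Theta_g(x)-\Theta_g^v(x)|_1&\le\sqrt d\,\bigl(12\mu|x|_\infty+1/\sqrt N\bigr).\label{L5}
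\end{align}
The first three bounds also hold when line $v$ of $\Xi$ is set to zero.
\end{lemma}

\begin{lemma}\label{loo}
Let $x^v$ be a random factor independent of line $v$ of $\Xi$. Outside an event of probability $N^{-10}$, the following holds on $\cE$. If $|x|_\infty\le b/\sqrt N$ and $\|x-x^v\|_F\le b/\sqrt N$, then
\[
|W_vx|,\ |W_vx^v|\le\frac{C\mu b}{\sqrt{DN}},\qquad\|\Gamma_v(x)\|_F\le\frac{Cb^2}{\sqrt D}.
\]
\end{lemma}

\begin{proof}
For fixed vectors $a_j$ of norm at most $1$, Bernstein's inequality in Hilbert space \cite{Pin} gives
\[
\Bigl|\sum_j\xi_{vj}a_j\Bigr|\le C\Bigl(\sqrt{N\log N/p}+\log N/p\Bigr)\le CN/\sqrt D
\]
with probability at least $1-N^{-11}$. Conditioning on $x^v$, we get $|W_vx^v|\le C\mu|x^v|_\infty/\sqrt D$ and $\|\Gamma_v(x^v)\|_F\le CN|x^v|_\infty^2/\sqrt D$. Here $|x^v|_\infty\le2b/\sqrt N$. Replacing $x^v$ by $x$ changes the two quantities by at most $\|W\|_2b/\sqrt N$ and $3\|\Xi\|_2b^2/N$.
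\end{proof}

\subsection{Contraction}
Let $O_t$ contain the top $r$ right singular vectors of $A$ for even $t$, and the corresponding left ones for odd $t$. Then $AO_t=O_{t+1}\Sigma_r$ with $\Sigma_r=\operatorname{diag}(\sigma_1,\ldots,\sigma_r)$, and $|O_t|_\infty\le\mu/\sqrt N$. Let $\cC_t$ be the set of factors $y$ on the side of $O_t$ with
\[
O_t^Ty=I\qquad\text{and}\qquad\|y-O_t\|_F\le2\Lambda^2 .
\]
Define $\Phi_t(y)=\Theta_1(y)\bigl(O_{t+1}^T\Theta_1(y)\bigr)^{-1}$, and define $\Phi_t^v$ likewise from $\Theta_1^v$. If the inverse does not exist, let the value be $O_{t+1}$.

Write $\Theta_1(y)=Ay+H(y)$. By \eqref{L1} and \eqref{L2}, on $\cC_t$ the map $H$ has Frobenius norm at most $2\omega$ and Lipschitz constant at most $3\mu\omega$. Moreover,
\[
\Phi_t(y)-O_{t+1}=\Bigl(A(y-O_t)+(I-O_{t+1}O_{t+1}^T)H(y)\Bigr)\Bigl(\Sigma_r+O_{t+1}^TH(y)\Bigr)^{-1}.
\]
On the part of its side orthogonal to $O_t$, the matrix $A$ has norm $1-\gamma$. So the first factor has norm at most $3\Lambda^2$, and the second has norm at most $(1-2\omega)^{-1}$. It follows that $\Phi_t$ has Lipschitz constant at most $1-\gamma+C\mu\Lambda^2\omega\le q$ on $\cC_t$, and that
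\begin{align}
\|\Phi_t(y)-O_{t+1}\|_F&\le(1-\gamma/2)\|y-O_t\|_F+3\omega,\label{self}\\
\|\Phi_t(y)-\Phi_t^v(y)\|_F&\le C\Lambda^2\|\Theta_1(y)-\Theta_1^v(y)\|_F .\label{phiv}
\end{align}
Thus $\Phi_t$ is a contraction from $\cC_t$ to $\cC_{t+1}$, and so is $\Phi_t^v$. These maps depend only on the parity of $t$. Hence there is a unique $2$-periodic orbit $\hat y_t\in\cC_t$ of $\Phi$. Every orbit with $y_{t_0}\in\cC_{t_0}$ satisfies
\begin{equation}\label{orbit}
\|y_t-\hat y_t\|_F\le4\Lambda^2q^{t-t_0},\qquad\|\hat y_t-O_t\|_F\le6\omega/\gamma .
\end{equation}
It remains to show that the truncations are never active.

\begin{proposition}\label{regular}
Fix $t_0$. Let $y$ and $y^1,\ldots,y^N$ be random factors, with $y^v$ independent of line $v$ of $\Xi$. Outside an event of probability $N^{-7}$, the following holds on $\cE$. If
\begin{equation}\label{inv}
y,y^v\in\cC_{t_0},\qquad|y|_\infty\le\Lambda^5/\sqrt N,\qquad\|y-y^v\|_F\le\Lambda^5/\sqrt N\qquad\text{for all }v,
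\end{equation}
then all points of the orbit $y_t$ starting at $y_{t_0}=y$ are $1$-regular. So are $\hat y_0$ and $\hat y_1$.
\end{proposition}

\begin{proof}
Let $y_t^v$ be the orbit of $y^v$ under $\Phi^v$. It is independent of line $v$. Apply Lemma~\ref{loo} to all $y_t^v$ with $t\le t_0+N$. Suppose that \eqref{inv} holds at such a time $t$. By \eqref{phiv}, \eqref{L4} and Lemma~\ref{loo},
\begin{equation}\label{loorec}
\|y_{t+1}-y_{t+1}^v\|_F\le q\|y_t-y_t^v\|_F+1/\sqrt N\le\Lambda^5/\sqrt N .
\end{equation}
Since $\|y_t\|_2\le3\Lambda^2$, we also have $|(By_t)_v|\le|A_v|\|y_t\|_2+|W_vy_t|\le\Lambda^3/\sqrt N$. Hence $|y_{t+1}|_\infty\le3\Lambda^3/\sqrt N$, and \eqref{inv} holds at time $t+1$.

At all these times Lemma~\ref{loo} gives $\|\Gamma_v(y_t)\|_F\le C\Lambda^{10}/\sqrt D\le\varepsilon/2$. Also $\sigma_r(y_t)\ge1$, because $O_t^Ty_t=I$. So each regularity condition holds with a factor $2$ to spare. For $t\ge t_0+N-1$, \eqref{orbit} gives $\|y_t-\hat y_t\|_F\le N^{-3}$, since $\gamma\ge N^{-1/1000}$. Regularity therefore passes to $\hat y_0$, $\hat y_1$ and all later $y_t$.
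\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Proposition~\ref{regular} with $y=y^v=O_0$ shows that $\hat y_0$ and $\hat y_1$ are $1$-regular. So ALS exchanges their column spaces. Let $V=\hat y_0$, let $U$ be the least-squares factor for $V$, and let $V'$ be the least-squares factor for $U$. Then $UV'^T$ has the same row space as $UV^T$ and fits the data at least as well. Since $U$ is the unique least-squares factor for $V$, the two products coincide. Thus $Y=UV^T$ is optimal in each factor, so it is a critical point of rank $r$.

For a $1$-regular $y\in\cC_t$, the product formed by ALS is $\Theta_1(y)y^\dagger$, up to transposition and removal of zero blocks. The pseudoinverse is $C$-Lipschitz on $\cC_t$, where $\sigma_r(y)\ge1$. So \eqref{orbit} gives
\begin{equation}\label{near}
\|Y-A_r\|_F\le C\mu\omega/\gamma\le D^{-1/7}.
\end{equation}
Along any $1$-regular orbit it also gives
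\begin{equation}\label{rate}
\|X_t-Y\|_F\le C\mu\Lambda^2\|y_t-\hat y_t\|_F\le Dq^{t-t_0}.
\end{equation}

We now verify the hypotheses of Theorem~\ref{thm3}. (H1) holds on $\cE$. (H3) follows from regularity and $M(\hat y_t)\succeq I$. The lines of $A$ have $\Omega$-norm at most $\sqrt2\mu/\sqrt N$. Each line of $Y$ is a least-squares fit to a line of $A$, so it obeys the same bound. By (H3), its Euclidean norm is at most $2\mu/\sqrt N$. Finally,
\[
R=A-Y+W-\Xi\circ Y,
\]
and \eqref{mix}, applied to the SVD factors of $Y$, gives $\|\Xi\circ Y\|_2\le C\mu^2/\sqrt d$. Together with \eqref{near} this yields
\[
\|R\|_2/\sigma_r(Y)=1-\gamma+O(D^{-1/7}).
\]
After division by $\sigma_r(Y)$, Theorem~\ref{thm3} applies with parameters $(4\mu,\gamma/2,\varepsilon)$. It gives all remaining assertions. The relative error in the condition number is $O(D^{-1/7}/\gamma)\le D^{-1/8}$. \qed

\subsection{Proof of Theorem~\ref{thm2}(a)}
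First run the iteration from $y=y^v=O_0$ with $\cD_1$ replaced by zero in all maps. This is subspace iteration for $B$. The contraction estimates and the induction in Proposition~\ref{regular} remain valid.

The limit $\bar y$ of the even iterates spans an invariant subspace of $B^TB$. By \eqref{orbit}, $|Bw|\ge(1-\gamma/4)|w|$ on this subspace, whereas $\sigma_{r+1}(B)\le1-\gamma/2$. So $\bar y$ has the same column space as $V_0$.

Let $t$ be the even number in $\{N-1,N\}$. Then $\|\bar y-y_t\|_F\le N^{-3}$ and $|y_t|_\infty\le3\Lambda^3/\sqrt N$. Since the initial differences vanish, \eqref{loorec} gives $\|y_t-y_t^v\|_F\le2/(\gamma\sqrt N)$. Hence $\bar y$ and the factors $y_t^v$ satisfy \eqref{inv} with $t_0=0$. Now apply Proposition~\ref{regular} to the original maps, and use \eqref{rate}. \qed

\section{Alternating least squares from a random start}\label{sec:random}

A random factor has overlap of order $N^{-1/2}$ with $O_0$. This can be far smaller than the nonlinear term $\cD_g$, so a bound on the size of $\cD_g$ is not enough. We use instead that the difference between truncated ALS and subspace iteration is an \emph{odd} function of the starting point with a small Lipschitz constant. By Gaussian concentration, it has very little overlap with any fixed direction.

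Let $G$ be $V_0$ viewed as a factor, and let $T=\lceil\log N/\log d\rceil$. Put
\[
a_t=\max\{\sqrt N\,d^{-t/2},1\},\qquad g_t=a_{t+1}/a_t\in[d^{-1/2},1].
\]
Then $a_t=\sqrt N\,d^{-t/2}$ for $t<T$, and $a_T=1$. Starting from $x_0=x_0^v=G/a_0$, define
\[
x_{t+1}=\Theta_{g_t}(x_t),\qquad x_{t+1}^v=\Theta^v_{g_t}(x_t^v),\qquad e_t=x_t-B^tG/a_t .
\]
Let $K=C\mu^2\log N$ with $C$ large. Since $d\le N$, condition \eqref{sample2} implies $\log d\ge C_0^2\log(\mu\log N)$. Hence $D\ge\sqrt d$ and $(T+2)\log K\le CC_0^{-2}\log d$. So we may assume
\begin{equation}\label{KT}
K^{T+2}\le\Lambda^{1/10}.
\end{equation}

\subsection{Comparison with subspace iteration}
Fix $\Omega$ in $\cE$, and regard $x_t$ and $e_t$ as functions of $G$. Both are odd. By \eqref{L2}, the maps $\Theta_g$ and $\cD_g$ have Lipschitz constants at most $2\mu/g$ and $2\mu\omega/g$. Since $e_{t+1}=Be_t/g_t+\cD_{g_t}(x_t)$, induction gives
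\[
\operatorname{Lip}(x_t)\le(2\mu)^t/a_t,\qquad\operatorname{Lip}(e_t)\le2\omega(2\mu)^t/a_t .
\]
An odd real function of $G$ with Lipschitz constant $L$ has mean zero. It therefore exceeds $sL$ in absolute value with probability at most $2e^{-s^2/2}$. So with probability at least $1-N^{-7}$ we have $|G|_\infty\le C\sqrt{r\log N}$ and, for all $v$ and all $t\le T$,
\begin{equation}\label{odd}
|A_vx_t|,\ \ \omega^{-1}|A_ve_t|\ \le\ \frac{C\mu\sqrt{r\log N}\,(2\mu)^t}{a_t\sqrt N}.
\end{equation}
Write $B=A+W$, and use $\|W\|_2/g_t\le C\mu$ and $a_tg_t\ge1$. Then \eqref{odd} and \eqref{L1} give
\[
\|e_{t+1}\|_F\le C\mu\|e_t\|_F+C\mu\sqrt{r\log N}\,(2\mu)^t\omega+\omega .
\]
It follows that
\begin{equation}\label{esmall}
\|e_t\|_F\le K^t\omega\le\Lambda\omega\qquad\text{for }t\le T.
\end{equation}

\subsection{The smallest singular value}
For a fixed matrix $S$ with $n$ columns and for $\zeta>0$,
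\begin{equation}\label{smallball}
\mathbb P\Bigl(\sigma_r(SV_0)<\zeta r^{-1/2}\bigl(\textstyle\sum_{i\ge r}\sigma_i(S)^2\bigr)^{1/2}\Bigr)\le2r\zeta .
\end{equation}
To see this, recall that $\sqrt r\,\sigma_r(SV_0)$ is at least the smallest distance from a column of $SV_0$ to the span of the others. Conditionally on the others, this distance is $|S'w|$, where $w$ is standard Gaussian and $\|S'\|_F^2\ge\sum_{i\ge r}\sigma_i(S)^2$. We have $\mathbb E\,e^{-\lambda|S'w|^2}\le(2\lambda\|S'\|_F^2)^{-1/2}$. Markov's inequality then gives $\mathbb P(|S'w|<\zeta\|S'\|_F)\le\sqrt e\,\zeta$, and \eqref{smallball} follows by a union bound.

Let $S_t$ be $B^t$ restricted to the side of $G$. For $t\ge1$ its nonzero singular values are the nonzero $\sigma_i(B)^t$. We have $\sigma_r(B)\ge\frac12$, and Jensen's inequality gives
\[
\|S_t\|_F^2\ge N\bigl(\|B\|_F^2/N\bigr)^t\ge N(2d)^{-t}.
\]
Hence $\|S_t\|_F\ge2^{-t}a_t$. For $t=0$ we have $\|S_0\|_F=\sqrt n\ge a_0/\mu$, because $\|A\|_F\ge1$. In both cases $\sigma_1(S_t)\le(2\mu)^t\sigma_r(S_t)$, so
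\[
\sum_{i\ge r}\sigma_i(S_t)^2\ge\frac{\|S_t\|_F^2}{r(2\mu)^{2t}} .
\]
By Wedin's theorem \cite{Wed}, the dominant $r$-dimensional singular subspaces of $A$ and $B$ are within angle $C\mu/(\gamma\sqrt d)$. Thus $\sigma_r(O_T^TS_T)\ge2^{-T-1}$.

Apply \eqref{smallball} with $\zeta=\Lambda^{-1/2}$ to $S_0,\ldots,S_T$ and to $O_T^TS_T$. By \eqref{KT} and \eqref{esmall}, outside an event of probability $\Lambda^{-1/4}$,
\begin{equation}\label{lower}
\sigma_r(x_t)\ge1/\Lambda\quad\text{for }t\le T,\qquad\sigma_r(O_T^Tx_T)\ge1/\Lambda .
\end{equation}

\subsection{Regularity of the first iterates}
Put $\delta_t^v=x_t-x_t^v$. A bound in the Frobenius norm alone would lose a factor $\sqrt d$ in every step. We therefore track $|\delta_t^v|_1$ as well, and use
\begin{equation}\label{Al1}
\|A\delta\|_F\le\mu|\delta|_1/\sqrt N .
\end{equation}
Let $b_t\ge1$ be the least number such that, for all $v$,
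\[
|x_t|_\infty,\quad\|\delta_t^v\|_F,\quad d^{-t/2}|\delta_t^v|_1\quad\le\quad b_t/\sqrt N .
\]
Apply Lemma~\ref{loo} to all $x_t^v$ with $t\le T$, and let $t<T$. Split
\[
\delta_{t+1}^v=\bigl(\Theta_{g_t}(x_t)-\Theta_{g_t}(x_t^v)\bigr)+\bigl(\Theta_{g_t}(x_t^v)-\Theta^v_{g_t}(x_t^v)\bigr).
\]
By \eqref{L3} and \eqref{L5}, $|\delta_{t+1}^v|_1\le C\mu b_td^{(t+1)/2}/\sqrt N$. By \eqref{Al1},
\[
\frac{\|B\delta_t^v\|_F}{g_t}\le\frac{C\mu b_t}{\sqrt N}+\frac{\mu b_t}{g_ta_t\sqrt N}\le\frac{C\mu b_t}{\sqrt N}.
\]
So \eqref{L2}, \eqref{L4} and Lemma~\ref{loo} give $\|\delta_{t+1}^v\|_F\le C\mu\sqrt{\log N}\,b_t/\sqrt N$. Finally, by \eqref{odd} and Lemma~\ref{loo}, row $v$ of $x_{t+1}$ has norm at most
\[
\frac{|A_vx_t|+|W_vx_t|}{g_t}+\frac{\omega}{\sqrt N}\le\frac{C\mu\sqrt{\log N}\,\bigl(\sqrt r(2\mu)^t+b_t\bigr)}{\sqrt N}.
\]
Since $b_0\le K$, induction and \eqref{KT} give $b_t\le K^{t+1}\le\Lambda$ for all $t\le T$.

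For $t<T$, Lemma~\ref{loo} now yields $\|\Gamma_v(x_t)\|_F\le\varepsilon$. The bound on $x_{t+1}$ and \eqref{L1} yield $|Bx_t/g_t|_\infty\le\rho/\sqrt N$. With \eqref{lower}, we conclude that $x_t$ is $g_t$-regular. Thus $x_0,\ldots,x_T$ have the same column spaces as the actual ALS factors.

\subsection{Proof of Theorem~\ref{thm2}(b)}
Put $y=x_T(O_T^Tx_T)^{-1}$. Define $y^v$ from $x_T^v$ in the same way, with the value $O_T$ if the inverse does not exist. Then $y^v$ is independent of line $v$. We have $\|x_T\|_F\le b_T\le\Lambda$, so \eqref{lower} gives
\[
\|y\|_F\le\Lambda^2,\qquad|y|_\infty\le\Lambda^2/\sqrt N,\qquad\|y-y^v\|_F\le4\Lambda^4/\sqrt N\le1 .
\]
Hence \eqref{inv} holds with $t_0=T$. Proposition~\ref{regular} and \eqref{rate} give the assertion. The total probability of failure is at most $\Lambda^{-1/4}+N^{-5}\le D^{-c}$. \qed

\appendix
\section{Proof of Lemma~\ref{lip}}

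All projections used in the definition of $\cD_g$ are $1$-Lipschitz. Let $\psi_i=(\tilde M+\tilde\Gamma_i)^{-1}\tilde\Gamma_i$. The inverse has norm at most $2\rho^2$, so $\|\psi_i\|_2\le2\rho^2\varepsilon$. This gives \eqref{L1}, because $\rho^6\varepsilon=D^{-0.19}$ is much smaller than $\omega$.

Let $\Delta$ denote the change in a quantity when $x$ or $\Xi$ is changed. The resolvent identity gives
\begin{equation}\label{rowdiff}
|\Delta\cD_g(x)_i|\le\frac{\omega|\Delta(Bx)_i|}{g}+\frac{\rho}{\sqrt N}\Bigl(3\rho^2\|\Delta\Gamma_i(\pi x)\|_F+4\rho^4\varepsilon\|\Delta M(\pi x)\|_F\Bigr).
\end{equation}

Suppose first that $x$ changes by $\delta$. Then $(\pi x)_j^T(\pi x)_j$ changes by at most $2\rho|\delta_j|/\sqrt N$ in the Frobenius norm. Consequently,
\begin{gather*}
\|\Delta M\|_F\le2\rho|\delta|_1/\sqrt N\le2\rho\|\delta\|_F,\qquad
\sum_i\|\Delta\Gamma_i\|_F\le6\rho\sqrt N\,|\delta|_1,\\
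\Bigl(\sum_i\|\Delta\Gamma_i\|_F^2\Bigr)^{1/2}\le2\rho\|\Xi\|_2\|\delta\|_F/\sqrt N .
\end{gather*}
So the second term of \eqref{rowdiff}, as a vector indexed by $i$, has Euclidean norm at most $(C\rho^4/\sqrt d+8\rho^6\varepsilon)\|\delta\|_F\le\omega\|\delta\|_F$. This proves \eqref{L2}. The sum of its entries is at most $20\rho^4|\delta|_1\le\sqrt d\,|\delta|_1$. Together with $|B\delta|_1\le4\mu|\delta|_1$ and $1/g\le\sqrt d$, this proves \eqref{L3}. We have used only the spectral norms and absolute line sums of $\Xi$ and $B$. Their bounds persist when line $v$ of $\Xi$ is set to zero.

Now keep $x$ fixed and set line $v$ of $\Xi$ to zero. Row $v$ of $Bx$ changes by $W_vx$, and row $i\ne v$ changes by $W_{iv}x_v$. Hence
\[
\|\Delta(Bx)\|_F\le|W_vx|+\|W\|_2|x|_\infty,\qquad|\Delta(Bx)|_1\le6\mu|x|_\infty .
\]
By \eqref{L1}, row $v$ of $\cD_g(x)$ changes by at most $2\omega/\sqrt N$. For $i\ne v$ we have $\Delta M=0$ and $\|\Delta\Gamma_i\|_F\le|\xi_{iv}|\rho^2/N$. Over these rows, the second term of \eqref{rowdiff} has Euclidean norm at most $C\rho^5/\sqrt{dN}\le\omega/\sqrt N$ and sum at most $9\rho^5/\sqrt N$. This proves \eqref{L4} and \eqref{L5}. \qed

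\end{document}
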